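\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{ppn}{Proposition}[section]
\newtheorem{lem}[ppn]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[ppn]{Definition}
\newtheorem{rmk}[ppn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\lpc}{\to_{\mathit{loc}}}
\newcommand{\splx}{\triangle}
\newcommand{\up}{\underline{p}}
\newcommand{\free}{\mathrm{f}}
\newcommand{\plus}{\mathrm{m}}
\newcommand{\ep}{\varepsilon}

\title[The replica symmetric Potts formula by cutting edges]{A short proof of the replica symmetric formula\\ for Potts models on $d$-regular graphs}
\author{Claude}
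\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo, Montanari, Sly and Sun showed that the Bethe formula gives the free
energy density of the ferromagnetic Potts model on uniformly sparse graphs
converging locally to the $d$-regular tree, $d$ even. We give a short
self-contained proof, valid for every $d\ge3$, every temperature and every
non-negative field, with an error bound in terms of the girth. After a known
reduction to two spins, the upper bound comes from a single extremal choice,
which cuts almost every edge into two independent halves, followed by
H\"older's inequality. The only result quoted is the FKG inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix an integer $q\ge2$ and real parameters $\beta,B\ge0$. On a finite graph
$G=(V,E)$, the \emph{ferromagnetic $q$-state Potts model} with inverse
temperature $\beta$ and magnetic field $B$ has \emph{partition function}
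\[
Z_G\equiv\sum_{\underline\sigma\in[q]^V}
 \exp\Big\{\beta\sum_{(ij)\in E}\Ind{\sigma_i=\sigma_j}
 +B\sum_{i\in V}\Ind{\sigma_i=1}\Big\},\qquad [q]\equiv\{1,\ldots,q\}.
\]
Our subject is the \emph{free energy density}
\begin{equation}\label{e:lim}
\phi\equiv\lim_{n\to\infty}\frac1n\,\E[\log Z_{G_n}]
\end{equation}
of a sequence of possibly random $n$-vertex graphs $G_n$ which locally resemble
the $d$-regular tree $\T_d$, $d\ge3$. The cavity method predicts that $\phi$
exists and is the largest value $\Phi$ taken by the Bethe functional at a fixed
point of belief propagation.

For $q=2$ this was confirmed by Dembo--Montanari~\cite{DM}, who squeezed the
$\beta$-derivative of the free energy between its values under the free and
plus measures on the tree. For $q>2$ the two extreme measures can differ even
when $B>0$. The method then yields the lower bound in general, but equality only
for part of the parameter range~\cite{DMS}. Dembo, Montanari, Sly and
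Sun~\cite{DMSS} supplied the upper bound for even $d$, by removing vertices one
at a time and rejoining their neighbors in pairs. This requires control of the
local geometry throughout the process, a decomposition of cavity measures into
mixtures of products, and a delicate optimization over $d$ unequal messages.

The shortest route known to us is a later one, which also covers odd $d$. Bencs,
Borb\'enyi and Csikv\'ari~\cite{BBC} (for $B=0$) and Can--van der
Hofstad~\cite{CH} (for $B\ge0$) approximate $Z_G$ by the partition function of a
two-spin model. On a regular graph this is an Ising model in a uniform
field~\cite{SS}. Its free energy is then imported from~\cite{DM}, which rests on
the Griffiths and GHS inequalities, convergence of the tree recursion and
interpolation in $\beta$, or else is obtained from Lee--Yang theory~\cite{BBC}.
Finally, in~\cite{CH} the result is matched with $\Phi$ by comparing quenched and
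annealed free energies on random regular graphs.

We keep the two-spin approximation, whose proof takes a few lines, and dispense
with the later steps. Our argument involves no Gibbs measure or iteration on the
tree, no interpolation, no zeros of polynomials and no random graph ensemble. It
treats all $(\beta,B)$ at once, including the line of phase coexistence.

The remainder of this section gives the definitions and statements. In
\S\ref{s:bethe} we solve the Bethe variational problem, in \S\ref{s:cut} we prove
the upper bound for the two-spin model, and in \S\ref{s:potts} we complete the
proof.

\subsection{Local convergence}

Write $D_v$ for the degree of a vertex $v$. Call $v$ \emph{$\ell$-good} if the
subgraph induced by the vertices within distance $\ell$ of $v$ is isomorphic to
the ball of radius $\ell$ in $\T_d$. (The isomorphism necessarily sends $v$ to
the center.)

\begin{dfn}
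Let $G_n$ be a random graph on $[n]$, and let $I_n\in[n]$ be an independent
uniform vertex. We write $G_n\lpc\T_d$ if $\mathbb{P}(I_n\text{ is
$\ell$-good})\to1$ for every $\ell$, and the sequence is \emph{uniformly sparse}:
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\E[D_{I_n}\Ind{D_{I_n}\ge L}]=0.
\]
\end{dfn}

\subsection{The Bethe prediction}

Put $w\equiv e^\beta-1$, and let $\splx$ be the set of probability vectors on
$[q]$, with $\|\cdot\|$ the Euclidean norm. For $h\in\splx$, the \emph{Bethe
functional} and the \emph{belief propagation} map $\BP:\splx\to\splx$ are
\begin{gather*}
\Phi(h)\equiv\log\Big\{\sum_{\sigma}e^{B\Ind{\sigma=1}}(1+wh_\sigma)^d\Big\}
 -\frac d2\log\big\{1+w\|h\|^2\big\},\\
(\BP h)_\sigma\propto e^{B\Ind{\sigma=1}}(1+wh_\sigma)^{d-1}.
\end{gather*}
The \emph{Bethe prediction}, or \emph{replica symmetric solution}, is
\[
\Phi\equiv\sup\{\Phi(h):h\in\splx,\ \BP h=h\}.
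\]

\subsection{Results}

For even $d$, the equality $\phi=\Phi$ below is the main theorem of~\cite{DMSS}.

\begin{Thm}\label{t:potts}
Let $d\ge3$, $q\ge2$ and $\beta,B\ge0$. If $G_n\lpc\T_d$ then
$\E|n^{-1}\log Z_{G_n}-\Phi|\to0$. In particular the limit \eqref{e:lim} exists
and $\phi=\Phi$.
\end{Thm}

We deduce it from an estimate for a single graph.

\begin{Thm}\label{t:girth}
Let $G=(V,E)$ have $n$ vertices, maximum degree at most $d$ and girth at least
$g\ge3$, and let $\delta\equiv dn/2-|E|$. Then, with
$C\equiv d+1+2\beta de^{4\beta}+\log q$,
\[
-\beta\delta\le\log Z_G-n\Phi\le\beta\delta+Cng^{-1/3}.
\]
\end{Thm}

Here is the idea of the upper bound. To \emph{cut} an edge is to replace its
interaction by a product of two one-spin factors. Once every edge is cut the
spins are independent, and H\"older's inequality bounds the partition function by
$e^{n\Phi}$. The cost of cutting an edge is governed by the covariance of its
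endpoints in its absence. If the girth is large, an edge which is costly to cut
contributes a great deal to the variance of the magnetization. We optimize
simultaneously over the cuts and over a penalized shift of the field. At the
optimum the variance is $O(n)$, so few edges remain uncut.

Two ingredients are borrowed, and are reproved in full. Propn.~\ref{p:two} is the
approximation of~\cite{BBC,CH}. Propn.~\ref{p:lbd} and the identity
\eqref{e:key} come from the loop series of Chertkov--Chernyak~\cite{CC}, with the
sign observation of Sudderth--Wainwright--Willsky~\cite{SWW}; these were applied
to the present model in~\cite{BBC}, and~\cite{Ru} has more general lower bounds.

Our contributions are the upper bound of \S\ref{s:cut} and the direct proof of
Propn.~\ref{p:var}, and these too have antecedents. Dismantling the graph is the
strategy of~\cite{DMSS}, and the view of $e^\Phi$ as a norm is developed
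in~\cite{GSVY}. Lem.~\ref{l:cov} applies a device of Lebowitz~\cite{Le} and
Newman~\cite{Ne} to separating sets, in the spirit of Simon~\cite{Si}. Perturbing
a field to control fluctuations is a standard idea (see e.g.~\cite{Ch}), as is
the use of Hermite interpolation in extremal problems (see e.g.~\cite{CK}).

When $\beta=0$, both $n^{-1}\log Z_G$ and $\Phi$ equal $\log(e^B+q-1)$. We
therefore assume $\beta>0$ from now on.

\section{The Potts Bethe functional}\label{s:bethe}

\subsection{A two-spin model}

Merging the colors $2,\ldots,q$ into one spin $0$ suggests the following vertex
and edge weights on $\{0,1\}$:
\[
\lambda(0)\equiv q-1,\quad\lambda(1)\equiv e^B,\qquad
\chi\equiv\begin{pmatrix}\chi(0,0)&\chi(0,1)\\ \chi(1,0)&\chi(1,1)\end{pmatrix}
\equiv\begin{pmatrix}1+w/(q-1)&1\\1&1+w\end{pmatrix}.
\]
Note that $1\le\chi(s,s')\le e^\beta$ and $\det\chi>0$. The corresponding
partition function is
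\[
Y_G\equiv\sum_{x\in\{0,1\}^V}\prod_{v\in V}\lambda(x_v)\prod_{(ij)\in E}\chi(x_i,x_j).
\]
For $p\in[0,1]$ let $\pi$ be the column vector $(1-p,p)$, and set
\[
N_p\equiv\pi^\top\chi\pi\in[1,e^\beta],\qquad
u_p\equiv\frac{\chi\pi}{\sqrt{N_p}},\qquad c_p\equiv\frac{\det\chi}{N_p}.
\]
Everything that follows rests on the identity
\begin{equation}\label{e:key}
\chi(s,s')=u_p(s)u_p(s')+c_p\,(s-p)(s'-p),\qquad s,s'\in\{0,1\}.
\end{equation}
To verify it, observe that the symmetric matrix $\chi-u_pu_p^\top$ annihilates
$\pi$, so its entries are $c\,(s-p)(s'-p)$ for some $c$. Taking determinants
gives $\det\chi=c\,(u_p^\top\pi)^2=cN_p$. We also record that
\begin{equation}\label{e:bds}
0<c_p\le e^{2\beta},\qquad e^{-\beta/2}\le u_p(s)\le e^{\beta/2},
\end{equation}
where the last inequality is \eqref{e:key} with $s=s'$. Finally, define
\begin{equation}\label{e:tau}
\tau_k(p)\equiv\sum_{s\in\{0,1\}}\lambda(s)\,u_p(s)^{d-k}(s-p)^k,\qquad 0\le k\le d.
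\end{equation}

\subsection{Global maximum}

Let $\bar p\equiv(1-p)/(q-1)$ and $h^p\equiv(p,\bar p,\ldots,\bar p)\in\splx$.
Since $\chi\pi=(1+w\bar p,\,1+wp)$ and $N_p=1+w\|h^p\|^2$, we have
\begin{equation}\label{e:dict}
\Phi(h^p)=\log\tau_0(p),\qquad\text{and}\qquad
\BP h^p=h^p\iff\tau_1(p)=0.
\end{equation}

\begin{ppn}\label{p:var}
There exists $p_\star\in[1/q,1)$ with $\tau_1(p_\star)=0$ and
\[
e^\Phi=\tau_0(p_\star)=\max_{p\in[0,1]}\tau_0(p).
\]
\end{ppn}

\begin{proof}
\emph{Step 1.} We show that for each $h\in\splx$ there is $p\in[1/q,1]$ with
$\Phi(h)\le\Phi(h^p)$. We may assume that $h$ is not uniform. The function
$p\mapsto\|h^p\|^2$ increases strictly from $1/q$ to $1$ on $[1/q,1]$, so we can
choose $p>1/q$ with $\|h^p\|=\|h\|$. By Cauchy--Schwarz, $h^y$ has the least norm
among the vectors in $\splx$ having a coordinate equal to $y$. Hence
$h_\sigma\le p$ for all $\sigma$.

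Let $f(y)\equiv(1+wy)^d$, and let $P$ be the polynomial of degree at most two
which agrees with $f$ at $p$ and at $\bar p$, and has $P'(\bar p)=f'(\bar p)$. By
the interpolation remainder formula, for each $y\in[0,p]$ there is $\xi\in[0,p]$
with
\[
f(y)-P(y)=\tfrac16f'''(\xi)\,(y-p)(y-\bar p)^2\le0.
\]
Since $h$ and $h^p$ have the same sum and the same sum of squares,
\[
\sum_\sigma f(h_\sigma)\le\sum_\sigma P(h_\sigma)
=\sum_\sigma P(h^p_\sigma)=\sum_\sigma f(h^p_\sigma).
\]
Adding $(e^B-1)f(h_1)\le(e^B-1)f(p)$ gives $\Phi(h)\le\Phi(h^p)$.

\smallskip\noindent
\emph{Step 2.} By Step 1, the maximum of $\Phi(h)$ over all of $\splx$ is
attained at some $h^{p_\star}$ with $p_\star\ge1/q$, and $p_\star$ maximizes
$\tau_0$ on $[0,1]$. Differentiating the definition of $u_p$ gives
$\partial_pu_p=N_p^{-1/2}(\chi-u_pu_p^\top)\,\partial_p\pi$. By \eqref{e:key} this
reads $\partial_pu_p(s)=c_pN_p^{-1/2}(s-p)$, so
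\begin{equation}\label{e:der}
\tau_0'(p)=d\,c_pN_p^{-1/2}\,\tau_1(p).
\end{equation}
As $\tau_1(1)<0$, we get $p_\star<1$ and hence $\tau_1(p_\star)=0$. By
\eqref{e:dict} the global maximizer $h^{p_\star}$ is a fixed point of $\BP$, so
$\Phi=\Phi(h^{p_\star})$.
\end{proof}

\begin{rmk}
Although we do not need it, this also recovers the explicit form
$\Phi=\Phi(h^\free)\vee\Phi(h^\plus)$ of~\cite{DMSS}, where $h^\free$ and
$h^\plus$ are the limits of the iterates of $\BP$ started from $h^{1/q}$ and
$h^1$. In the coordinate $r=\log(p/\bar p)$, belief propagation acts on the
vectors $h^p$ by the bounded increasing map
\[
R(r)\equiv B+(d-1)\log\frac{e^{\beta+r}+q-1}{e^r+e^\beta+q-2},\qquad R(0)\ge0.
\]
Thus $h^\free$ and $h^\plus$ correspond to its least and greatest non-negative
fixed points, and $p_\star$ to a fixed point $r_\star\in[r^\free,r^\plus]$. The
equation $R'(r)=1$ is quadratic in $e^r$, so $R(r)-r$ has at most three zeros,
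counted with multiplicity. If $r^\free<r_\star<r^\plus$, then these are all the
zeros and they are simple, so $R(r)<r$ on $(r^\free,r_\star)$. But $\tau_1$ has
the sign of $R(r)-r$, so by \eqref{e:der} this contradicts the maximality of
$p_\star$.
\end{rmk}

\section{Graph decomposition by cutting edges}\label{s:cut}

In this section $G,n,g,\delta$ are as in Thm.~\ref{t:girth}. We prove the
following.

\begin{ppn}\label{p:ubd}
$\log Y_G\le n\Phi+\beta\delta+(d+1+2\beta de^{4\beta})\,ng^{-1/3}$.
\end{ppn}

We use the FKG inequality~\cite{FKG}: if a strictly positive probability measure
$\mu$ on $\{0,1\}^V$ satisfies $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ for all
$x,y$, then any two non-decreasing functions have non-negative covariance under
$\mu$. Since $\det\chi>0$, it applies to every measure of the form
\begin{equation}\label{e:mu}
\mu(x)\propto\prod_{v\in V}a_v(x_v)\prod_{(ij)\in F}\chi(x_i,x_j),\qquad
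F\subseteq E,\quad a_v>0,
\end{equation}
and to such a measure conditioned on one spin. Let $M\equiv\sum_{v}x_v$ be the
magnetization. The girth enters only through the next lemma, which is proved at
the end of the section.

\begin{lem}\label{l:cov}
Let $\mu$ be as in \eqref{e:mu} and let $(ij)\in F$. If $\mu'$ is the probability
measure obtained by erasing the factor $\chi(x_i,x_j)$, then
\[
\Cov_\mu(x_i,M)\ge e^{-2\beta}g\,\Cov_{\mu'}(x_i,x_j).
\]
\end{lem}

\begin{proof}[Proof of Propn.~\ref{p:ubd}]
Given a set $F\subseteq E$ of uncut edges, parameters
$\up\in[0,1]^{E\setminus F}$ for the cut edges, and a shift $t\in\R$ of the
field, let
\[
Y(F,\up,t)\equiv\sum_{x\in\{0,1\}^V}e^{tM}\prod_{v\in V}\lambda(x_v)
 \prod_{(ij)\in F}\chi(x_i,x_j)
 \prod_{e=(ij)\in E\setminus F}u_{p_e}(x_i)u_{p_e}(x_j).
\]
For $F=E$ and $t=0$ this is $Y_G$.

\smallskip\noindent
\emph{Step 1.} We claim that
\begin{equation}\label{e:holder}
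\log Y(F,\up,t)\le n\Phi+\beta\delta+2\beta|F|+n|t|.
\end{equation}
Bound $e^{tM}$ by $e^{n|t|}$ and each factor $\chi$ by $e^\beta$. Each vertex $v$
carries at most $d$ factors of the form $u_p(x_v)$. Bring their number up to $d$
by inserting copies of $e^{\beta/2}u_0(x_v)$, which is at least $1$ by
\eqref{e:bds}. In total $2\delta+2|F|$ copies are inserted. The sum over $x$ now
factorizes over the vertices, and by H\"older's inequality and
Propn.~\ref{p:var} each vertex contributes
\[
\sum_s\lambda(s)\prod_{k=1}^du_{p_k}(s)\le\prod_{k=1}^d\tau_0(p_k)^{1/d}\le e^\Phi.
\]
This proves \eqref{e:holder}.

\smallskip\noindent
\emph{Step 2.} Set $\ep\equiv g^{-1/3}$, and fix $(F,\up,t)$ maximizing
\[
J(F,\up,t)\equiv\log Y(F,\up,t)+|F|\log(1-\ep)-nt^2/\ep.
\]
A maximizer exists by continuity and \eqref{e:holder}. We show that $F$ is small.
Write $Y\equiv Y(F,\up,t)$, and let $\mu$ be the probability measure proportional
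to the summands of $Y$; it has the form \eqref{e:mu}. Maximality in $t$ gives
$\partial_t^2J\le0$, that is,
\begin{equation}\label{e:var}
\Var_\mu M\le2n/\ep.
\end{equation}
Now take $(ij)\in F$. Let $Y'$ and $\mu'$ be the partition function and measure
with the factor $\chi(x_i,x_j)$ erased, and note that $Y'\le Y$. Cut this edge,
with parameter $p\equiv\mu'(x_i=1)$. By \eqref{e:key}, the partition function
changes from $Y$ to
\[
Y-c_pY'\,\E_{\mu'}[(x_i-p)(x_j-p)]=Y-c_pY'\Cov_{\mu'}(x_i,x_j).
\]
Since $|F|$ drops by one and $J$ cannot increase, this is at most $(1-\ep)Y$.
Hence $\Cov_{\mu'}(x_i,x_j)\ge\ep e^{-2\beta}$ by \eqref{e:bds}, and
Lem.~\ref{l:cov} gives
\[
\Cov_\mu(x_i,M)\ge\ep ge^{-4\beta}.
\]
This holds for each of the at least $2|F|/d$ vertices $i$ incident to $F$, while
$\Cov_\mu(x_v,M)\ge0$ for all other $v$ by FKG. Summing over the vertices and
using \eqref{e:var},
\begin{equation}\label{e:small}
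|F|\le\frac{de^{4\beta}n}{\ep^2g}=de^{4\beta}\ep n.
\end{equation}

\smallskip\noindent
\emph{Step 3.} Comparing the maximizer with the choice $F=E$, $t=0$, and applying
\eqref{e:holder},
\[
\log Y_G+|E|\log(1-\ep)\le J(F,\up,t)
\le n\Phi+\beta\delta+2\beta|F|+n\big(|t|-t^2/\ep\big).
\]
Here $|t|-t^2/\ep\le\ep/4$ and $|E|\le dn/2$, while $-\log(1-\ep)\le2\ep$ because
$\ep\le3^{-1/3}$. Substituting \eqref{e:small} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{l:cov}]
For $0\le r\le g-1$, let $S_r$ be the set of vertices at distance $r$ from $i$ in
the graph $(V,F\setminus\{(ij)\})$. In this graph every path from $i$ to $j$ has
length at least $g-1$, and so meets $S_r$. Therefore $x_i$ and $x_j$ are
conditionally independent under $\mu'$ given $x_{S_r}$, and
\[
\Cov_{\mu'}(x_i,x_j)=\Cov_{\mu'}(x_i,f_r),\qquad
f_r\equiv\mu'(x_j=1\mid x_{S_r})\in[0,1].
\]
The sets $S_r$ are disjoint. Thus raising one spin increases $M$ by one and
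alters at most one $f_r$, by at most one. So $M-\sum_rf_r$ is non-decreasing, and
FKG gives
\[
\Cov_{\mu'}(x_i,M)\ge g\Cov_{\mu'}(x_i,x_j).
\]
It remains to show $\Cov_\mu(x_i,M)\ge e^{-2\beta}\Cov_{\mu'}(x_i,M)$. Write
\[
\Cov_\mu(x_i,M)=\mu(x_i=1)\,\mu(x_i=0)\,
 \big\{\E_\mu[M\mid x_i=1]-\E_\mu[M\mid x_i=0]\big\},
\]
and likewise for $\mu'$. Given $x_i=s$, the measure $\mu$ is $\mu'$ reweighted by
$\chi(s,x_j)$, which is increasing in $x_j$ for $s=1$ and decreasing for $s=0$.
By FKG, the difference in braces is therefore at least as large for $\mu$ as for
$\mu'$, where it is non-negative. The two prefactors each lose at most a factor
$e^{-\beta}$, since $1\le\chi\le e^\beta$ implies $\mu\ge e^{-\beta}\mu'$.
\end{proof}

\section{The Potts free energy density}\label{s:potts}

With $G,n,g,\delta$ as in Thm.~\ref{t:girth}, two more estimates are needed.

\begin{ppn}[\cite{BBC,CH}]\label{p:two}
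$Y_G\le Z_G\le q^{n/g}\,Y_G$.
\end{ppn}

\begin{ppn}[cf.~\cite{SWW,BBC}]\label{p:lbd}
$\log Y_G\ge n\Phi-\beta\delta$.
\end{ppn}

We derive the theorems first, and then prove the two propositions.

\begin{proof}[Proof of Thm.~\ref{t:girth}]
Combine Propns.~\ref{p:ubd}, \ref{p:two} and~\ref{p:lbd}, using
$1/g\le g^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:potts}]
Fix $\ell\ge1$. Let $U$ be the set of vertices of $G_n$ which are not
$\ell$-good, and put $W\equiv\sum_{v\in U}(D_v+d)$. Form $G_n'$ by deleting all
edges which meet $U$. Then $G_n'$ has maximum degree at most $d$ and girth at
least $2\ell+1$, and its deficiency $\delta$ satisfies $2\delta\le W$. At most
$W$ edges were deleted, and each deletion changes $\log Z$ by at most $\beta$. So
Thm.~\ref{t:girth} gives
\[
|n^{-1}\log Z_{G_n}-\Phi|\le2\beta W/n+C(2\ell+1)^{-1/3}.
\]
For every $L$,
\[
\E[W/n]\le(L+d)\,\mathbb{P}(I_n\text{ is not $\ell$-good})
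 +\E[D_{I_n}\Ind{D_{I_n}\ge L}].
\]
Now let $n\to\infty$, then $L\to\infty$, then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Propn.~\ref{p:two}]
The edge weights of the two models are $1+w\Ind{\sigma=\sigma'}$ and
$1+w(q-1)^{s-1}\Ind{s=s'}$. Expanding the products over edges,
\[
Z_G=\sum_{A\subseteq E}w^{|A|}\prod_K\big(e^{B|K|}+q-1\big),\qquad
Y_G=\sum_{A\subseteq E}w^{|A|}\prod_K\big(e^{B|K|}+(q-1)^{|K|-e(K)}\big).
\]
Here $K$ runs over the connected components of $(V,A)$, and has $|K|$ vertices
and $e(K)$ edges. If $K$ is a tree, the two factors are equal. Otherwise
$0<(q-1)^{|K|-e(K)}\le1\le q-1$, so the ratio of the first factor to the second
lies in $[1,q]$. A component of the latter kind has at least $g$ vertices, so
there are at most $n/g$ of them.
\end{proof}

\begin{proof}[Proof of Propn.~\ref{p:lbd}]
Evaluate $u,c,\tau_k$ at the point $p=p_\star$ of Propn.~\ref{p:var}. Using
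\eqref{e:bds}, and then expanding every edge by \eqref{e:key},
\[
e^{\beta\delta}\,Y_G\ge\sum_x\prod_{v\in V}\lambda(x_v)u(x_v)^{d-D_v}
 \prod_{(ij)\in E}\chi(x_i,x_j)
=\sum_{A\subseteq E}c^{|A|}\prod_{v\in V}\tau_{D_v(A)},
\]
where $D_v(A)$ is the degree of $v$ in $(V,A)$. The term $A=\varnothing$ equals
$e^{n\Phi}$, so it suffices to show that all terms are non-negative.

For even $k$ we have $\tau_k\ge0$ by \eqref{e:tau}. For odd $k$, put
$\rho_s\equiv(s-p)/u(s)$. The equation $\tau_1=0$ says that
$\kappa\equiv\lambda(1)u(1)^d\rho_1=-\lambda(0)u(0)^d\rho_0>0$, whence
\[
\tau_k=\kappa\big(|\rho_1|^{k-1}-|\rho_0|^{k-1}\big).
\]
Thus the non-zero $\tau_k$ with $k$ odd all have the same sign. Since $(V,A)$ has
an even number of vertices of odd degree, every term is non-negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC}
F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari.
Random cluster model on regular graphs.
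\emph{Comm. Math. Phys.}, 399:203--248, 2023.

\bibitem{CH}
V.~H. Can and R.~van~der Hofstad.
Random cluster models on random graphs.
Preprint, arXiv:2503.17636, 2025.

\bibitem{Ch}
S.~Chatterjee.
Absence of replica symmetry breaking in the random field Ising model.
\emph{Comm. Math. Phys.}, 337:93--102, 2015.

\bibitem{CC}
M.~Chertkov and V.~Y. Chernyak.
Loop series for discrete statistical models on graphs.
\emph{J. Stat. Mech.}, P06009, 2006.

\bibitem{CK}
H.~Cohn and A.~Kumar.
Universally optimal distribution of points on spheres.
\emph{J. Amer. Math. Soc.}, 20:99--148, 2007.

\bibitem{DM}
A.~Dembo and A.~Montanari.
Ising models on locally tree-like graphs.
\emph{Ann. Appl. Probab.}, 20:565--592, 2010.

\bibitem{DMSS}
A.~Dembo, A.~Montanari, A.~Sly, and N.~Sun.
The replica symmetric solution for Potts models on $d$-regular graphs.
\emph{Comm. Math. Phys.}, 327:551--575, 2014. arXiv:1207.5500.

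\bibitem{DMS}
A.~Dembo, A.~Montanari, and N.~Sun.
Factor models on locally tree-like graphs.
\emph{Ann. Probab.}, 41:4162--4213, 2013.

\bibitem{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
\emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{GSVY}
A.~Galanis, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and L.~Yang.
Ferromagnetic Potts model: refined \#BIS-hardness and related results.
\emph{SIAM J. Comput.}, 45:2004--2065, 2016.

\bibitem{Le}
J.~L. Lebowitz.
Bounds on the correlations and analyticity properties of ferromagnetic Ising
spin systems.
\emph{Comm. Math. Phys.}, 28:313--321, 1972.

\bibitem{Ne}
C.~M. Newman.
Normal fluctuations and the FKG inequalities.
\emph{Comm. Math. Phys.}, 74:119--128, 1980.

\bibitem{Ru}
N.~Ruozzi.
Beyond log-supermodularity: lower bounds and the Bethe partition function.
arXiv:1309.6859, 2013.

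\bibitem{Si}
B.~Simon.
Correlation inequalities and the decay of correlations in ferromagnets.
\emph{Comm. Math. Phys.}, 77:111--126, 1980.

\bibitem{SS}
A.~Sly and N.~Sun.
Counting in two-spin models on $d$-regular graphs.
\emph{Ann. Probab.}, 42:2383--2416, 2014.

\bibitem{SWW}
E.~B. Sudderth, M.~J. Wainwright, and A.~S. Willsky.
Loop series and Bethe variational bounds in attractive graphical models.
In \emph{Advances in Neural Information Processing Systems 20}, 2007.

\end{thebibliography}

\end{document}
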